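# Snapshot Prediction of Slow Spins and Its Sharp Threshold in Sparsely Connected Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** To determine what one configuration reveals about the future of a spin glass, we study the Glauber dynamics of $\pm J$ models on random regular and Erdős–Rényi graphs. We prove that belief propagation, initialized at the configuration, predicts the flip rates and time-averaged magnetizations of individual spins. The error is bounded by the change between two iterates, and global equilibration is not assumed. After a quench from random spins, a snapshot has long-time predictive power at every temperature below the spin-glass transition and at none above it. Below the transition, a system of age $t$ stays correlated with its snapshot for at least order $\sqrt t$ further sweeps.

---

Spin glasses on sparse graphs relax unevenly: some spins flip often, while others keep their orientation for long times. Simulations have connected this behaviour to ground-state structure [1], to survey propagation [2] and to fixed points of generalized Belief Propagation (BP) [3]. In glass-forming liquids, local mobility is predicted from static structure by machine learning [4].

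Rocchi, Saad and Yeung [5] proposed to identify slow spins from a single snapshot, through the probability that a spin belongs to a self-sustained cluster (SSC) [6]. On graphs of 1000 spins they found that this probability is anticorrelated with the flip rate at low temperatures. Their evidence is numerical. It leaves open how accurate a snapshot prediction can be, at which temperatures it is possible, and how long the memory of a snapshot lasts.

The closest rigorous results concern equilibrium. Berger, Kenyon, Mossel and Peres [7] located the slowing down of the Ising dynamics on finite trees. Montanari and Semerjian [8] bounded equilibrium relaxation times in terms of point-to-set lengths, and raised the case of a quench. Out of equilibrium, entropy dissipation is known to make the dynamics locally Gibbsian [9–11]. Quenches on trees have been analyzed for biased initial conditions [12], and aging has been proved for a spherical model [13]. We know of no earlier proof that an unbiased quench on a sparse graph retains memory throughout the spin-glass phase.

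Here we replace the SSC probability by a predictor of the flip rate itself and prove its accuracy. We then locate the threshold for long-time prediction and bound the lifetime of the memory from below by a power of the age. We first define the model and the predictor, solve a toy model needed in the proofs, and state the results. Complete proofs are in the Supplementary Material (SM).

*Model and snapshot:* The graph has $N$ vertices. It is either random regular (RR) of degree $c\ge3$, or Erdős–Rényi (ER) of mean degree $c>1$. Its branching number is $b=c-1$ or $b=c$, respectively. The couplings are $J_{ij}=\pm1$ with arbitrary signs, for instance independent fair ones. The Gibbs measure is $\pi(s)\propto\exp(\beta\sum_{(ij)}J_{ij}s_is_j)$, with $0<\beta<\infty$. We write
$$\theta=\tanh\beta,\qquad \beta_c=\operatorname{arctanh}(b^{-1/2}),$$
so that $\beta_c$ is the spin-glass transition point [14].

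Each spin is redrawn at rate one with mean $\tanh\beta h_i$, where $h_i=\sum_{j\in\partial i}J_{ij}s_j$. One unit of time is thus one sweep. The snapshot is $x=s(t_w)$, with $t_w$ uniform on $[t,2t]$. Along a single trajectory over the next $T$ sweeps we record
$$\bar s_i=\frac1T\int_0^T s_i(t_w+u)\,du,\qquad \rho_i=\frac{\text{number of flips of spin } i}{T}.$$
Errors are measured by $\|X\|^2=\mathbb E\,N^{-1}\sum_iX_i^2$, where $\mathbb E$ averages over all randomness.

In a *quench*, the initial spins are independent and fair, and independent of the graph and couplings. For a quench we define
$$C(t,T)=\lim_{N\to\infty}\mathbb E\frac1N\sum_i x_i\,s_i(t_w+T),\qquad Q(t,T)=\lim_{N\to\infty}\big\|\mathbb E[s(t_w+T)\mid x]\big\|^2 .$$
The conditional expectation is taken for the given graph and couplings. Thus $Q$ is the variance explained by the best possible snapshot predictor, and $C^2\le Q$.

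*BP equations:* We run ordinary BP from the snapshot, as in reconstruction on trees [15]:
$$a^{(1)}_{i\to j}=x_i,\qquad a^{(r+1)}_{i\to j}=\tanh\sum_{k\in\partial i\setminus j}\operatorname{arctanh}\big(\theta J_{ik}\,a^{(r)}_{k\to i}\big).\tag{1}$$
Let $\langle\cdot\rangle_r$ denote the average of $s_i$ and its neighbours with weight $\prod_{j\in\partial i}(1+\theta J_{ij}s_is_j)(1+a^{(r)}_{j\to i}s_j)$. The predictions are
$$m_i^{(r)}=\langle s_i\rangle_r,\qquad \rho_i^{(r)}=\tfrac12\langle1-s_i\tanh\beta h_i\rangle_r=\tfrac12\langle\operatorname{sech}^2\beta h_i\rangle_r.\tag{2}$$
If the ball of radius $r$ around $i$ is a tree, these are Gibbs averages with the spins at distance $r$ frozen to the snapshot.

*Toy model:* Consider two spins with coupling $+1$ in arbitrary fields. Let their means be $m,m'$ and their covariance be $\kappa$. Their joint probabilities satisfy $p_{++}p_{--}=e^{4\beta}p_{+-}p_{-+}$. With $\theta_2=\tanh2\beta$, this reads
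$$2\kappa=\theta_2\big[(1-m^2)(1-m'^2)+2mm'\kappa+\kappa^2\big].$$
Their correlation coefficient $\lambda(m,m')\in[0,1]$ therefore solves
$$\frac{2\lambda}{1+\lambda^2}=\frac{\theta_2\sqrt{(1-m^2)(1-m'^2)}}{1-\theta_2mm'}.\tag{3}$$
This function is continuous on $[-1,1]^2$, and $\lambda\le\lambda(0,0)=\theta$. A chain of such spins is a two-state Markov chain, so its correlation coefficients multiply:
$$\operatorname{Cov}(s_0,s_k)=\sqrt{(1-m_0^2)(1-m_k^2)}\prod_{i<k}\lambda(m_i,m_{i+1}).\tag{4}$$
Small magnetizations thus force correlations to decay at a rate close to $\theta$. For $\beta>\beta_c$, a quench cannot produce such slow decay.

*Results:* The first theorem holds at every temperature.

**Theorem 1.** *Let the initial configuration have any law, possibly depending on the graph and couplings. Let $(X,X^{(r)})$ be either $(\bar s,m^{(r)})$ or $(\rho,\rho^{(r)})$. Below, $o(1)$ refers to $t,N\to\infty$ at any relative speed.*

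*(i) For every $r\ge1$ and $\eta>0$ there is $T_0$ such that, for all fixed $T\ge T_0$ and $R\ge\max(r,3bT)$,*
$$\|X-X^{(R)}\|\le\|X^{(r)}-X^{(R)}\|+\eta+o(1).\tag{5}$$

*(ii) For fixed $r\le R$, we have $\|X^{(r)}-X^{(R)}\|^2=\|X^{(r)}\|^2-\|X^{(R)}\|^2+o(1)$. Every sequence $t,N\to\infty$ has a subsequence along which*
$$\lim_{T\to\infty}\ \sup_{R\ge3bT}\ \limsup_{t,N}\|X-X^{(R)}\|=0.\tag{6}$$

By (5), the prediction is accurate whenever the iteration has settled. By (ii), the squared changes over successive ranges of iterations sum to at most $1+o(1)$, so it settles on most scales. In the limit (6), no function of the snapshot can do better, including any function of the SSC probabilities.

Equation (2) also bears on the parity effect reported in [5]. At odd degree, $\rho_i^{(r)}\le2e^{-2\beta}$ for every spin. At even degree, $\rho_i^{(r)}$ is within $2e^{-4\beta}$ of half the BP probability that $h_i=0$. This probability therefore identifies the spins that remain fast at low temperature.

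The second theorem determines when the snapshot carries lasting information.

**Theorem 2.** *Consider a quench on RR or ER graphs.*

*(a) If $\beta>\beta_c$, there is $q=q(\beta,c)>0$ such that, for every $K>0$ and $r\ge1$,*
$$\liminf_{t\to\infty}\ \min_{0\le T\le K\sqrt t}C(t,T)\ge q,\qquad \liminf_{t\to\infty}\lim_{N\to\infty}\|m^{(r)}\|^2\ge q.\tag{7}$$
*On RR graphs one may take*
$$q=\frac{\theta_2-y_*}{\theta_2(2+y_*)},\qquad y_*=\frac{2\lambda_*}{1+\lambda_*^2},\qquad\lambda_*=\frac{\sqrt b+\theta}{b+1}.\tag{8}$$

*(b) If $\beta<\beta_c$, then $Q(t,T)\to0$ as $t,T\to\infty$ in any manner. Moreover, $\lim_N\|m^{(r)}\|$ decays exponentially in $r$, uniformly in $t$.*

The bound (8) is positive exactly when $b\theta^2>1$. It grows linearly in $\beta-\beta_c$ near the transition and has a positive limit as $\beta\to\infty$. Since $\|\bar s\|^2$ is an average of two-time correlations, (7) also gives individual slow spins. Over $K\sqrt t$ sweeps, an expected fraction of at least $q/2-o(1)$ of the spins have $\bar s_i^2\ge q/2$.

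The main difficulty in (a) is that a lag of $\sqrt t$ involves a region far too large to be treated as equilibrated. We use local equilibrium only at finitely many sites. On the limiting tree the model is gauge equivalent to a ferromagnet, so every response has a fixed sign. A fluctuation–dissipation identity then shows that deleting a few edges hardly disturbs the slow variables. It follows that, given the snapshot, the time-averaged spins along any path form the chain of the toy model. A variance bound for quenches finally forces the magnetizations of that chain to be nonzero.

*Summary:* BP initialized at one configuration predicts the flip rates and magnetizations of individual spins, with the error control of Theorem 1. After a quench, long-time predictability sets in at the spin-glass transition, and memory then lasts at least of order $\sqrt t$ sweeps.

Our statements are averaged over the waiting time, and the system is observed at the temperature at which it has aged. Theorem 1 concerns long but fixed windows, and Theorem 2 takes $N\to\infty$ first. Theorem 2 leaves out the point $\beta=\beta_c$, and we do not claim that $q$ or the exponent $1/2$ is optimal.

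## Supplementary Material

### A. Local equilibration and proof of Theorem 1

We combine entropy dissipation [9–11] with the frozen-boundary and finite-speed arguments of [7,8].

Fix the graph and couplings. Let $E_k$ be the operator that redraws spin $k$, and put $L_k=E_k-1$, $L=\sum_kL_k$ and $P_u=e^{uL}$. Let $\mu_u$ be the law at time $u$. For a probability measure $\nu$, define
$$\delta_k(\nu)=\sup_{|F|\le1}|\nu(L_kF)|=\|\nu-\nu E_k\|_1 .$$
Write $D$ for relative entropy. Convexity, the chain rule and Pinsker's inequality give
$$\frac d{du}D(\mu_u\|\pi)\le\sum_k\big[D(\mu_uE_k\|\pi)-D(\mu_u\|\pi)\big]=-\sum_kD(\mu_u\|\mu_uE_k)\le-\frac12\sum_k\delta_k(\mu_u)^2 .$$
If the graph has $N_e$ edges, then $D(\mu_0\|\pi)\le N\ln2+2\beta N_e$. Hence
$$\sum_k\int_0^\infty\delta_k(\mu_u)^2\,du\le2N\ln2+4\beta N_e.\tag{S1}$$
The snapshot has law $\mu=t^{-1}\int_t^{2t}\mu_u\,du$, and we write $\delta_k=\delta_k(\mu)$. By convexity, $\mathbb E\,N^{-1}\sum_k\delta_k^2=O(1/t)$, uniformly in the initial law.

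Choose $i$ uniformly and fix $R$. The ball of radius $R$ around $i$ is a tree with probability tending to one, and its size has bounded second moment. Let $\Lambda_r$ be the set of vertices at distance less than $r$ from $i$, and let $E_{\Lambda_r}$ be Gibbs resampling of that set. We make two replacements.

*First, replace $\mu$ by $\mu E_{\Lambda_R}$.* Making $n$ passes of single-site updates through $\Lambda_R$ moves $\mu$ by at most $n\sum_{k\in\Lambda_R}\delta_k$, which tends to zero in probability. As $n\to\infty$, these passes converge to $E_{\Lambda_R}$ at a rate depending only on the ball. The replacement therefore costs $o(1)$.

*Second, freeze all spins outside $\Lambda_R$.* Couple the frozen and true dynamics using the same clocks and update variables. A disagreement can reach $i$ or a neighbour by time $T$ only if the clocks along some path ring in the order of distances $R,R-1,\dots,1$. Each path does so with probability at most $T^R/R!$. For $R\ge3bT$, the averaged probability of disagreement is thus at most
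$$\tfrac32\,(bT)^R/R!+o(1)\le\tfrac32\,(e/3)^{3bT}+o(1).\tag{S2}$$

After these replacements the process is stationary and reversible. Let $f$ be either $s_i$ or the instantaneous flip rate $\frac12(1-s_i\tanh\beta h_i)$. The predictions (2) are $f^{(r)}=E_{\Lambda_r}f$. For $r\le R$ they are conditional expectations on decreasing $\sigma$-fields, which proves the identity in (ii).

Let $\tau_r$ be the largest relaxation time of the dynamics in $\Lambda_r$, over all boundary conditions. It depends only on the ball of radius $r$, so its distribution is tight in $N$. Let $\mathcal E$ be the Dirichlet form of the frozen dynamics in $\Lambda_R$. The Poincaré inequality in $\Lambda_r$ gives, for every $F$,
$$\langle f-f^{(r)},F\rangle^2\le\big\langle(F-E_{\Lambda_r}F)^2\big\rangle\le\tau_r\,\mathcal E(F,F),$$
where brackets refer to $\mu E_{\Lambda_R}$. The spectral measure $\varpi$ of $f-f^{(r)}$ therefore satisfies $\int\varpi(dy)/y\le\tau_r$. As in [16], the average of $f-f^{(r)}$ over time $T$ then has second moment at most $\min(4,2\tau_r/T)$.

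The function $f^{(R)}$ is constant under the frozen dynamics. Writing bars for time averages, we obtain
$$\bar f-f^{(R)}=\overline{f-f^{(r)}}+\overline{f^{(r)}-f^{(R)}}.$$
The first term has small norm for large $T$, uniformly in $R$. By stationarity, the second has norm at most $\|f^{(r)}-f^{(R)}\|$. Together with (S2), this proves (5) for magnetizations. The number of flips minus the integrated flip rate is a martingale of variance at most $T$. It adds an error of at most $T^{-1/2}$, so (5) also holds for flip rates.

Now choose a subsequence along which $\|X^{(r)}\|^2$ converges for each $r$. The limits $a_r$ decrease to some $a_\infty$. By (5), the upper limit in $T$ of the expression in (6) is at most $\sqrt{a_r-a_\infty}+\eta$. Letting $r\to\infty$ and $\eta\to0$ proves Theorem 1. ∎

We record one more consequence. For the frozen reversible process, the autocorrelation at lag $2T$ equals $\|P_Ts\|^2$. The spectral bound also gives $\langle(P_T(f-f^{(r)}))^2\rangle\le\min(4,\tau_r/T)$. Taking $R\ge\max(r,6bT)$, we find that for each $r,\eta$ and each sufficiently large fixed $T$,
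$$\max\{C(t,2T),\,Q(t,T)\}\le\|m^{(r)}\|^2+\eta+o(1).\tag{S3}$$
This holds for the finite-$N$ versions of $C$ and $Q$, uniformly in the initial law.

### B. The limiting tree and proof of Theorem 2(b)

The graphs converge locally to the $c$-regular tree or the Poisson($c$) Galton–Watson tree, rooted at $o$. By the path estimate behind (S2), local observables at fixed times converge to their values on this tree. In particular, the limits defining $C$ and $Q$ exist.

On a tree, reversing suitable spins makes all couplings $+1$ and preserves the law of the quench. We work from now on with this ferromagnet. Its semigroup preserves increasing functions.

Let $S_r(v)$ be the set of vertices at distance $r$ from $v$, and let $Z_r(v)=|S_r(v)|$. We omit $v$ when $v=o$. We use two standard facts:

- The variables $Z_r/b^r$ are bounded in every $L^p$, $p<\infty$.
- The mass-transport principle [17] holds: $\mathbb E\sum_vF(o,v)=\mathbb E\sum_vF(v,o)$ for nonnegative isomorphism-invariant $F$. In particular, an almost sure property of the root holds almost surely at all vertices.

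Restrict the supremum defining $\delta_k$ to a fixed ball, apply Fatou's lemma to (S1), and then let the ball grow. This gives $\int_0^\infty\mathbb E\,\delta_o(\mu_u)^2du<\infty$ on the tree. For the snapshot law it follows that
$$t\,\mathbb E\,\delta_o^2\le\int_t^{2t}\mathbb E\,\delta_o(\mu_u)^2du\longrightarrow0.\tag{S4}$$

On regular trees, the next lemma follows from the correlation bound for factors of independent variables [19]. Its use to exclude slowly decaying correlations goes back to Sly (see [18]). We give a proof that covers both trees.

**Lemma 1.** *For each $\alpha>0$ there is $C_\alpha$ such that, at every time $u$ after a quench,*
$$\mathbb E\Big(\sum_{v\in S_r}s_v(u)\Big)^2\le C_\alpha\,b^{(1+\alpha)r}.$$

*Proof.* Given the tree, $s_v(u)$ is a centred function of independent vertex labels: the initial spins, clocks and update variables. Write its orthogonal (Hoeffding) decomposition as $\sum_I\xi_{v,I}$, over finite nonempty vertex sets $I$. Put
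$$a(v,z)^2=\sum_{I\ni z}\frac{\|\xi_{v,I}\|_2^2}{|I|},\qquad\text{so that}\qquad\sum_za(v,z)^2=1.$$
By orthogonality and Minkowski's inequality, the second moment given the tree is at most $\sum_z\big(\sum_{v\in S_r}a(v,z)\big)^2$.

For each $z$, group the vertices $v$ by the depth $j$ of the last common vertex $p$ of the paths $[o,v]$ and $[o,z]$. Then $p$ lies on $[v,z]$ and is determined by $z$ and $j$. Two applications of Cauchy–Schwarz give the bound
$$(r+1)\sum_{j=0}^r\sum_{p\in S_j}Z_{r-j}(p)\,Y_{r-j}(p),\qquad Y_\ell(p)=\sum_{v\in S_\ell(p)}\ \sum_{z:\,p\in[v,z]}a(v,z)^2 .$$
We have $Y_\ell\le Z_\ell$, and mass transport gives $\mathbb EY_\ell\le1$. By mass transport again, the $j$th term has expectation $\mathbb E[Z_jZ_{r-j}Y_{r-j}]$. For $0<\alpha<1$, Hölder's inequality bounds this by
$$\mathbb E\big[Z_jZ_{r-j}^{1+\alpha}Y_{r-j}^{1-\alpha}\big]\le\big\|Z_jZ_{r-j}^{1+\alpha}\big\|_{1/\alpha}\le C_\alpha b^{(1+\alpha)r}.$$
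Since $\alpha$ is arbitrary and $b>1$, the factor $(r+1)^2$ can be absorbed. ∎

*Proof of Theorem 2(b).* The map $h\mapsto\operatorname{arctanh}(\theta\tanh h)$ has slope between $0$ and $\theta$. Hence changing one spin $x_v$, $v\in S_r$, from $-1$ to $1$ increases $m_o^{(r)}$ by an amount between $0$ and $2\beta\theta^{r-1}$. The two functions
$$\beta\theta^{r-1}\sum_{v\in S_r}x_v\ \pm\ m_o^{(r)}$$
are therefore increasing in $x$.

Condition on the tree, the waiting time and the clocks. Both functions are then increasing in the independent initial spins and update variables, and they are centred by spin-flip symmetry. By Harris's inequality, used as in [20], their product has nonnegative mean. Lemma 1 gives
$$\mathbb E\big(m_o^{(r)}\big)^2\le C_\alpha\beta^2\theta^{2r-2}b^{(1+\alpha)r}$$
at every time. If $b\theta^2<1$, this decays exponentially for small $\alpha$.

For $T\ge T_0$, Jensen's inequality bounds $Q(t,T)$ by the same quantity at lag $T_0$, with the waiting time shifted by $T-T_0$. The bound (S3) is uniform in the initial law, so it applies to the shifted window. Taking $r$ large and then $T_0$ large shows that $Q\to0$. ∎

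### C. Slow functions and deleted edges

Now let $\beta>\beta_c$. Fix sequences $t_n\to\infty$ and $T_n\le K\sqrt{t_n}$. To prove the first bound in (7), it suffices to find a subsequence along which $\liminf C(t_n,T_n)\ge q$. The second bound then follows from (S3).

By (S4) we may assume that $t_n\ge2^n$ and $t_n\mathbb E\delta_o^2\le2^{-n}$. We usually omit the index $n$. The symbol $\epsilon$ stands for $1/t+\sum_{k\in\Lambda}\delta_k$, for some fixed finite set $\Lambda$. This set and all implied constants may depend on the tree and on the fixed sites, edges and local functions involved. They never depend on $n$ or on time lags. Almost surely, for all such sets,
$$n^2\sqrt t\,\epsilon\to0.\tag{S5}$$

Write $\nabla_kF=F|_{s_k=1}-F|_{s_k=-1}$. We use continuous functions for which $\|\nabla_kF\|_\infty$ decays faster than any exponential in the distance from $o$ to $k$. Almost surely the tree grows at most exponentially. By the path estimate behind (S2), these functions form an algebra preserved by the semigroups below, and the generators act on them by absolutely convergent sums.

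For a finite edge set $A$, a superscript $A$ denotes the dynamics with those edges deleted. No superscript means $A=\emptyset$. Define
$$W=\exp\Big(-\beta\sum_{(ij)\in A}s_is_j\Big),\qquad\mu^A(F)=\frac{\mu(WF)}{\mu(W)},\qquad M^A_Uf=\frac1U\int_0^UP_u^Af\,du.$$
The density of $\mu^A$ with respect to $\mu$ is bounded above and below, uniformly in $n$. Also, $|L^AF-LF|\le\sum_k|\nabla_kF|$, where the sum runs over the endpoints of $A$.

**Lemma 2.** *For fixed $A$ and $k$, both $\mu^A(L^AF)$ and $\mu^A(L^A_kF)$ are $O(\epsilon\|F\|_\infty)$.*

*Proof.* Since $E_k^AF=E_k(WF)/E_kW$, we have $E_k(WL_k^AF)=0$. The definition of $\delta_k$ gives the second bound. If $k$ is not an endpoint of $A$, then $WL_k^AF=L_k(WF)$. Therefore
$$\mu(WL^AF)=\mu(L(WF))+\sum_{k\text{ endpoint of }A}\big[\mu(WL_k^AF)-\mu(L_k(WF))\big].$$
The first term equals $(\mu_{2t}-\mu_t)(WF)/t$. Each remaining term is $O(\delta_k\|F\|_\infty)$. ∎

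The next lemma starts from a fluctuation–dissipation identity whose error is controlled by entropy production, as in [21]. Monotonicity turns it into a bound on absolute gradients.

**Lemma 3.** *For fixed $A$, $k$ and local $f$,*
$$\frac d{du}\mu^A(s_kP_u^Af)=-\tfrac12\,\mu^A\big(\operatorname{sech}^2(\beta h_k^A)\,\nabla_kP_u^Af\big)+O(\epsilon),\tag{S6}$$
$$\int_0^V\mu\,|\nabla_kP_u^Af|\,du=O(1+V\epsilon).\tag{S7}$$

*Proof.* For any $F$,
$$s_kL^AF=L^A(s_kF)-L_k^A(s_kF)+s_kL^A_kF .$$
By Lemma 2, the first two terms have negligible mean, and the third may be replaced by
$$E_k^A(s_kL_k^AF)=-\tfrac12\operatorname{sech}^2(\beta h_k^A)\,\nabla_kF .$$
Taking $F=P_u^Af$ gives (S6). If $f$ is increasing, then $\nabla_kP_u^Af\ge0$, and integrating (S6) gives (S7). Every local function is a difference of two increasing local functions. ∎

We next choose two widely separated scales on which time averages agree.

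**Lemma 4.** *Along a subsequence there are integers $K_n\to\infty$, with $K_n\le n$, such that $U=K_n\sqrt t$ and $V=K_n^2\sqrt t$ have the following property. Almost surely, for every finite $A$ and every local $f$,*
$$\|M_U^Af-M_V^Af\|_{L^2(\mu)}\to0.$$

*Proof.* We follow Birkhoff's proof of the mean ergodic theorem [22]. Fix $A$ and $|f|\le1$. Omit the superscript on $M$, and take norms in $L^2(\mu^A)$. For $U\le V\le V'$, put $F=(M_Uf+M_Vf)/2$. Then
$$\|M_{V'}F-M_{V'}f\|_\infty\le V/V'.$$
Jensen's inequality and Lemma 2 give $\|M_{V'}F\|^2\le\|F\|^2+O(V'\epsilon)$. By the parallelogram law,
$$\|M_Uf-M_Vf\|^2\le2\|M_Uf\|^2+2\|M_Vf\|^2-4\|M_{V'}f\|^2+8V/V'+O(V'\epsilon).\tag{S8}$$

Average this over the tree and over a random pair $(A,f)$, chosen as follows. Pick $r\ge1$ with probability $2^{-r}$. Then pick uniformly an edge set and a product of distinct spins inside the ball of radius $r$. Along a subsequence, the average of $\|M_{\ell\sqrt t}f\|^2$ converges to some $\Phi(\ell)$ for every positive integer $\ell$. For fixed multiples of $\sqrt t$, the last error in (S8) disappears by (S5) and bounded convergence, since all other terms are bounded.

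Taking $U=V$ in (S8) gives $\Phi(\ell')\le\Phi(\ell)+2\ell/\ell'$ for $\ell'\ge\ell$. Hence $\Phi(\ell)$ has a limit $\Phi_\infty$. Now take $U=\ell\sqrt t$ and $V=\ell^2\sqrt t$, and let $V'/\sqrt t\to\infty$ after $n\to\infty$. The upper limit of the averaged left side of (S8) is at most
$$2\Phi(\ell)+2\Phi(\ell^2)-4\Phi_\infty,$$
which tends to zero with $\ell$. Let $\ell=K_n$ grow slowly, and pass to an almost surely convergent subsequence. Every pair $(A,f)$ has positive weight, so the claim follows by linearity. ∎

From here on, $U$ and $V$ are these scales. They are deterministic and satisfy $T_n\ll U\ll V\ll t$ and $V\epsilon\to0$.

Call a uniformly bounded sequence of functions $H$ *slow* if
$$U\mu|LH|\to0\qquad\text{and}\qquad U\mu|\nabla_kH|\to0\ \text{ for each fixed }k.$$
This definition is unchanged if $L$ and $\mu$ are replaced by $L^A$ and $\mu^A$. For local $f$, the function $M_V^Af$ is slow, by (S7) and the identity $L^AM_V^Af=(P_V^Af-f)/V$.

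Define
$$\Gamma^A(F,G)=L^A(FG)-FL^AG-GL^AF=\sum_k\gamma_k^A\,\nabla_kF\,\nabla_kG,$$
where $\gamma_k^A\in[0,1]$ is the flip rate at $k$. Lemma 2 gives
$$\mu^A\Gamma^A(F,F)\le2\|F\|_\infty\,\mu^A|L^AF|+O(\epsilon\|F\|^2_\infty).\tag{S9}$$
Thus $\mu^A\Gamma^A(H,H)=o(1/U)$ for slow $H$. By Cauchy–Schwarz, products of slow functions are slow, and so are sums.

**Lemma 5.** *Let $H$ be slow and let $f,F$ be local. Suppose that, after $A$ is deleted, $F$ depends on no spin in a component that meets the support of $f$. The choice $F=1$ is allowed. Then*
$$\mu^A\big(HF\,(f-M_U^Af)\big)\to0.$$

*Proof.* Put $G=\int_0^U(1-u/U)P_u^Af\,du$. Then $f-M_U^Af=-L^AG$ and $\|G\|_\infty=O(U)$. By (S9), $\mu^A\Gamma^A(G,G)=O(U)$. No spin enters both $G$ and $F$, so $\Gamma^A(HF,G)=F\,\Gamma^A(H,G)$. The quantity in the lemma therefore equals the $\mu^A$-mean of
$$-L^A(HFG)+F\,\Gamma^A(H,G)+GF\,L^AH+G\,\Gamma^A(H,F)+GH\,L^AF.$$

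The first term has mean $O(U\epsilon)$, by Lemma 2. The second has mean $o(1)$, by Cauchy–Schwarz. The third and fourth have mean $o(1)$, because $H$ is slow and $F$ is local.

The last term is a finite sum of terms $GH\,L_k^AF$, with $k$ in the support of $F$. Replacing $H$ by $H^+=H|_{s_k=1}$ costs $O(U)\,\mu|\nabla_kH|=o(1)$. Since $GH^+$ does not depend on $s_k$, what remains is $L_k^A(GH^+F)$. Its mean is $O(U\epsilon)$, by Lemma 2. ∎

### D. The state given the snapshot

Define a probability measure depending on $x$ by $\nu(f)=M_Uf(x)$, and put $m_v=\nu(s_v)$.

These magnetizations bound the autocorrelation from below. Apply (S6) with $A=\emptyset$, $k=o$ and $f=s_o$. It shows that the derivative of $\mu(s_oP_us_o)$ is at most $O(\epsilon)$. Hence
$$\mu(s_oP_{T_n}s_o)\ge\mu(s_oM_Vs_o)-O(T_n/V+V\epsilon).$$
Lemma 5 with $H=M_Vs_o$, followed by Lemma 4, gives $\mu(s_oM_Vs_o)=\mu(m_o^2)+o(1)$. Averaging over the tree,
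$$C(t_n,T_n)\ge\mathbb E\,m_o^2-o(1).\tag{S10}$$

**Lemma 6.** *Almost surely, the following holds for every finite path $0,1,\dots,k$. Let $A$ be its edge set and $g_i=M_U^As_i(x)$. The $\ell^1$ distance between the marginal of $\nu$ on the path and the probability measure proportional to*
$$\exp\Big(\beta\sum_{i<k}s_is_{i+1}\Big)\prod_{i\le k}(1+g_is_i)$$
*tends to zero in $L^2(\mu)$.*

*Proof.* Fix a vertex $i$ of the path, and let $F$ be a function of the other spins on the path. Put
$$\Delta=M_U(WFs_i)-g_i\,M_U(WF).$$
Define $\Delta'$ and $g_i'$ in the same way, with $V$ in place of $U$ throughout. Both are slow. By Lemma 4, $\Delta-\Delta'$ and $g_i-g_i'$ tend to zero in $L^2(\mu)$.

Apply Lemma 5 to the undeleted dynamics, first with the slow function $\Delta'$ and then with $\Delta'g_i'$. This gives
$$\mu(\Delta^2)=\mu(\Delta'\Delta)+o(1)=\mu\big(\Delta'WF(s_i-g_i)\big)+o(1)=\mu(W)\,\mu^A\big(\Delta'F(s_i-M_U^As_i)\big)+o(1).$$
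Deleting $A$ puts the vertices of the path in different components. The last expression therefore vanishes, by Lemma 5 for the deleted dynamics.

By induction, for every subset $I$ of the path,
$$\nu\Big(W\prod_{i\in I}s_i\Big)-\nu(W)\prod_{i\in I}g_i\to0\quad\text{in }L^2(\mu).$$
So reweighting $\nu$ by $W$ gives asymptotically the product measure with means $g_i$. Undoing this bounded reweighting proves the lemma. ∎

Pass to a subsequence along which the tree with its marks $(m_v)$ converges in law. The limit satisfies the mass-transport principle. Every update has mean at most $\tanh(\beta\deg v)$ in absolute value, so $|m_v|\le\tanh(\beta\deg v)<1$ in the limit. For the limiting marks, put
$$\kappa(u,v)=\sqrt{(1-m_u^2)(1-m_v^2)}\prod_{(ij)\in[u,v]}\lambda(m_i,m_j)\ \ge0.$$

By Lemma 6 and Eq. (4), the same expression at finite $n$ approximates $\operatorname{Cov}_\nu(s_u,s_v)$. The sum of these covariances over $u,v\in S_r$ is at most $\nu\big((\sum_{v\in S_r}s_v)^2\big)$. The expectation of the latter is a time average of the quantity in Lemma 1. Dominated convergence, with bound $2Z_r^2$, and Fatou's lemma now give the second inequality in
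$$\mathbb E\sum_{v\in S_{2r}}\kappa(o,v)\le\mathbb E\sum_{u,v\in S_r}\kappa(u,v)\le C_\alpha b^{(1+\alpha)r}.\tag{S11}$$
The first inequality is mass transport to the midpoint of the path.

### E. A stability inequality and proof of Theorem 2(a)

By (S10), it remains to show that the limiting marks satisfy $\mathbb Em_o^2\ge q$.

Fix $z<b^{-1/2}$. Let $w_{ij}=w_{ji}$ be a function of $m_i,m_j$ with $0\le w_{ij}\le z\lambda(m_i,m_j)$. Define
$$\Psi_i=\sum_v\sqrt{1-m_v^2}\prod_{e\in[i,v]}w_e>0.$$
By (S11) with small $\alpha$, and since $|m_i|<1$, the sum over even distances is almost surely finite at every vertex. The sum over odd distances is bounded by the even sums at the neighbours. Thus $\Psi_i<\infty$.

For neighbours $i,j$, let $\psi_{j\to i}$ be the sum $\Psi_j$ restricted to $j$'s side of the edge. Then $\Psi_i=\psi_{i\to j}+w_{ij}\psi_{j\to i}$, and likewise with $i$ and $j$ exchanged. Solving these two equations for $\psi_{j\to i}$ gives
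$$1\ge\sum_{j\in\partial i}\frac{w_{ij}\psi_{j\to i}}{\Psi_i}=\sum_{j\in\partial i}\frac{w_{ij}\Psi_j/\Psi_i-w_{ij}^2}{1-w_{ij}^2}.$$

Let $\varphi_i\ge0$ be a function of the tree rooted at $i$, with all moments finite. Multiply the last inequality at $i=o$ by $\varphi_o^2$, and symmetrize by mass transport. Using $\varphi_o^2\Psi_j/\Psi_o+\varphi_j^2\Psi_o/\Psi_j\ge2\varphi_o\varphi_j$, we obtain
$$\mathbb E\varphi_o^2\ge\mathbb E\sum_{j\in\partial o}B_j(w_{oj}),\qquad B_j(w)=\frac{w\varphi_o\varphi_j-\frac12w^2(\varphi_o^2+\varphi_j^2)}{1-w^2}.\tag{S12}$$
This is positivity of a weighted Bethe Hessian (compare [23]), here for the state produced by the quench.

*RR graphs.* Take $\varphi=1$ and $w=z\lambda$, and let $z\uparrow b^{-1/2}$. On a typical edge, (S12) becomes
$$\mathbb E\frac{\lambda}{\sqrt b+\lambda}\le\frac1{b+1}.$$
Since $\lambda\le\theta$, this implies $\mathbb E\lambda\le\lambda_*<1$. The function $2\lambda/(1+\lambda^2)$ is increasing and concave on $[0,1]$, so its mean is at most $y_*$.

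By (3), the same function is at least $\theta_2(1-\zeta)/(1+\theta_2\zeta/2)$, where $\zeta=m^2+m'^2$. This lower bound is convex in $\zeta$, and $\mathbb E\zeta=2\,\mathbb Em_o^2$. Jensen's inequality gives
$$\frac{\theta_2(1-2\,\mathbb Em_o^2)}{1+\theta_2\,\mathbb Em_o^2}\le y_* .$$
Rearranging yields $\mathbb Em_o^2\ge q$, with $q$ as in (8). Finally, $q>0$ is equivalent to $\theta>\lambda_*$, that is, to $b\theta^2>1$.

*ER graphs.* Take $\varphi_i=\lim_rZ_r(i)/c^r$. For an edge $(o,j)$, let $X_j$ and $Y_j$ be the corresponding limits for the two subtrees rooted at $o$ and $j$ after the edge is cut. Then
$$\varphi_o=X_j+\frac{Y_j}c,\qquad\varphi_j=Y_j+\frac{X_j}c,\qquad\varphi_o=\frac1c\sum_{j\in\partial o}Y_j .$$
Direct computation gives
$$B_j(1/c)=\frac{\varphi_oY_j+\varphi_jX_j}{2c},\qquad B_j'(w)=\frac{(\varphi_o-w\varphi_j)(\varphi_j-w\varphi_o)}{(1-w^2)^2}.$$
By mass transport, $\mathbb E\sum_jB_j(1/c)=\mathbb E\varphi_o^2$. For the Poisson tree, $\mathbb E\sum_jB_j'(1/c)=\mathbb E\sum_jX_jY_j=c>0$.

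Since $c\theta^2>1$, we can therefore choose $w_0\in(1/c,\theta/\sqrt c)$ with
$$\eta_0:=\mathbb E\sum_jB_j(w_0)-\mathbb E\varphi_o^2>0.$$
Choose $z<c^{-1/2}$ with $z\theta>w_0$, and set $w=\min(z\lambda,w_0)$. By continuity of $\lambda$, there is $\zeta_0>0$ such that $w_{oj}=w_0$ whenever $m_o^2$ and $m_j^2$ are both below $\zeta_0$. Then (S12), mass transport, Cauchy–Schwarz and Markov's inequality give
$$\eta_0\le C_1\,\mathbb E\Big[\mathbf 1\{m_o^2\ge\zeta_0\}\sum_{j\in\partial o}(\varphi_o^2+\varphi_j^2)\Big]\le C_2\sqrt{\mathbb Em_o^2/\zeta_0}.$$
All these constants depend only on $\beta$ and $c$. Hence $\mathbb Em_o^2\ge q:=\zeta_0\eta_0^2/C_2^2>0$. Together with (S10) and (S3), this proves Theorem 2(a). ∎
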